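\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}
\title{Short retractions from Ptolemy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lytchak and Petrunin proved that small closed convex sets in complete $\CAT(1)$ spaces are short retracts.
We show that a weighted closest-point projection is such a retraction.
The weights cancel in Ptolemy's inequality, and the resulting estimate gives both the strict and the non-strict parts of their theorem.
\end{abstract}

\section{Introduction}

Let $K$ be a nonempty subset of a metric space $\U$.
It is \emph{weakly convex} if it contains a minimizing geodesic between each pair of its points.
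A \emph{short retraction} to $K$ is a $1$-Lipschitz map $\U\to K$ that restricts to the identity on $K$.
Such a retraction is \emph{strictly short} if its local Lipschitz constant is below $1$ everywhere outside $K$.

This note gives a simpler proof of the following result of Alexander Lytchak and Anton Petrunin \cite[Theorem 1.1]{LP}.

\begin{theorem}\label{main}
Let $K$ be a nonempty closed weakly convex set in a complete length $\CAT(\kappa)$ space $\U$.
Assume that $K$ lies in the closed ball $\bar B(p,\tfrac\pi2)$ for some $p\in\U$.
Then $\U$ admits
\begin{itemize}
\item[(a)] a short retraction to $K$, provided that $\kappa\le1$ and $p\in K$;
\item[(b)] a strictly short retraction to $K$, provided that $\kappa<1$.
\end{itemize}
\end{theorem}

The closest-point projection, which is short in $\CAT(0)$ spaces, can expand distances already on the round sphere.
We correct it by a weight.
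In case (a), a point $x\notin K$ is sent to the point $k\in K$ that minimizes
\begin{equation}\label{ratio}
\frac{1-\cos|x-k|}{\cos|p-k|};
\end{equation}
here distances larger than $\pi$ are replaced by $\pi$.
In case (b), we rescale the space and subtract a positive constant from the denominator.

\paragraph{Earlier proofs.}
The proof in \cite{LP} attaches a spherical cone to $\U$ along $K$ and runs the tractrix flow in the resulting space.
It requires Reshetnyak's gluing theorem and a theory of time-dependent gradient flows.
A second construction is outlined in \cite[Appendix B]{LP}: one projects to the Euclidean cone over $K$ and returns to the unit sphere along parallel rays.
The computation showing that this map is short is omitted there.

Part (a) also appears as an exercise in the book of Stephanie Alexander, Vitali Kapovitch, and Anton Petrunin \cite{AKP}.
The solution, which we describe from memory, is the most elementary earlier argument known to us.
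For $x$ at distance less than $\tfrac\pi2$ from $K$, it takes the closest point $x^*\in K$ and slides it toward $p$ until its distance $\psi$ from $p$ satisfies $\sin\psi=\cos|x-x^*|\cdot\sin|p-x^*|$.
All other points go to $p$.
The expansion in the first step is bounded by the arm lemma, and spherical trigonometry shows that the second step compensates for it.

\paragraph{About the proof.}
Our retraction is defined in one step, by the same rule at every point.
It satisfies a weighted Pythagorean inequality.
Multiplying two such inequalities and comparing the product with Ptolemy's inequality gives the Lipschitz bound.
We need no flow, gluing, arm lemma, or estimates of angles, and strict shortness is read off from the same bound.

Two ingredients come from earlier work on this circle of questions.
Up to a factor independent of $k$, the ratio \eqref{ratio} is the function of Wilfrid Kendall \cite[(4.1)]{Kendall} that motivated \cite{LP}, with its additive parameter set to zero.
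The use of the Euclidean cone follows \cite[5.1]{AKP-K} and \cite[Appendix B]{LP}.

\section{Weighted projection}

We write $|x-y|$ for the distance in $\U$ and use \cite{BH} as a reference for $\CAT(\kappa)$ spaces.
For complete length spaces its definition agrees with the one used in \cite{LP}.

\paragraph{Chords.}
Let $\U$ be a $\CAT(1)$ space, and set $\langle x,y\rangle=\cos(\min\{|x-y|,\pi\})$.
The Euclidean cone $\Cone\U$ consists of the points $s\cdot x$ with $s\ge0$ and $x\in\U$; its metric is given by
\[\|s\cdot x-s'\cdot y\|^2=s^2+s'^2-2ss'\langle x,y\rangle.\]
We identify $x$ with $1\cdot x$, so $\|x-y\|=2\sin(\tfrac12\min\{|x-y|,\pi\})$ is the length of a chord.

By Berestovskii's theorem \cite[II.3.14]{BH}, the Euclidean cone over a $\CAT(1)$ space is $\CAT(0)$.
We need two standard consequences.

The first is \emph{Ptolemy's inequality}: for all $x,y,u,v\in\U$,
\begin{equation}\label{ptolemy}
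\|x-v\|\cdot\|y-u\|\le\|x-y\|\cdot\|u-v\|+\|x-u\|\cdot\|y-v\|.
\end{equation}
Indeed, for any quadrilateral $xyvu$ in a $\CAT(0)$ space there is a plane quadrilateral with the same sides and with diagonals at least as long \cite[II.1.11]{BH}.
So \eqref{ptolemy} follows from the classical inequality in the plane.

The second is the \emph{concavity of the scalar product}.
Let $[ab]$ be a geodesic in $\U$ of length at most $\pi$, and let $t\in[0,1]$.
Then there is $m\in[ab]$ such that, for all $x\in\U$,
\begin{equation}\label{concave}
(1-t)\langle x,a\rangle+t\langle x,b\rangle\le s\langle x,m\rangle,
\qquad\text{where}\quad s=\sqrt{1-t(1-t)\|a-b\|^2}.
\end{equation}
Indeed, the cone over $[ab]$ is a convex plane sector, and its point $(1-t)a+tb$ has the form $s\cdot m$ with $m\in[ab]$.
The $\CAT(0)$ comparison says that
\[\|x-s\cdot m\|^2\le(1-t)\|x-a\|^2+t\|x-b\|^2-t(1-t)\|a-b\|^2,\]
and expanding the squares gives \eqref{concave}.

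\paragraph{The projection.}
Suppose now that $K$ lies in a closed ball $\bar B(p,r)$ with $r\le\tfrac\pi2$ and meets the open ball $B(p,r)$.
Define the \emph{weight} of $k\in K$ by
\[w(k)=2\bigl(\langle p,k\rangle-\cos r\bigr).\]
Then $0\le w\le2$, and $w$ is not identically zero.
For $x\in\U$, set
\[\lambda_x=\inf\left\{\frac{\|x-k\|^2}{w(k)}: k\in K,\ w(k)>0\right\},
\qquad A_x=1+\lambda_x\cos r.\]
Note that $0\le\lambda_x<\infty$ and $A_x\ge1$.
A point $u\in K$ will be called a \emph{weighted projection} of $x$ if
\begin{equation}\label{foot}
\|x-u\|^2=\lambda_x w(u).
\end{equation}
We allow $w(u)=0$ here.

\begin{proposition}\label{prop}
Let $\U$ be a complete $\CAT(1)$ space, and let $r\le\tfrac\pi2$.
Suppose that a closed weakly convex set $K\subset\bar B(p,r)$ meets $B(p,r)$.
\begin{itemize}
\item[(a)] Every $x\in\U$ has a unique weighted projection $u=\Phi(x)$, and $\Phi(x)=x$ if $x\in K$.
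Moreover, for all $k\in K$,
\begin{equation}\label{pythagoras}
\|x-k\|^2\ge A_x\|u-k\|^2+\lambda_x w(k).
\end{equation}
\item[(b)] For all $x,y\in\U$,
\[|\Phi(x)-\Phi(y)|\le\frac{|x-y|}{\sqrt{A_xA_y}}.\]
\end{itemize}
\end{proposition}

The proof of (a) adapts the usual argument for the existence of barycenters and the variance inequality; see Karl-Theodor Sturm \cite{Sturm}.
A related inequality for cosine barycenters is given by Rafael Esp\'inola and Daryl Tingley \cite[Proposition 7.1]{ET}.
Inequality \eqref{ptolemy} is known from Valentine \cite{Valentine} for spheres and from G\'omez and M\'emoli \cite{GM} for $\CAT(\kappa)$ spaces.
Its derivation from the cone appears in the work of Christof Sch\"otz \cite[Proposition A.5]{Schoetz}.

\begin{proof}
\emph{(a).}
Fix $x$ and consider two functions on $K$:
\begin{align*}
f(k)&=\langle x,k\rangle+\lambda_x\langle p,k\rangle,\\
g(k)&=\|x-k\|^2-\lambda_x w(k)=2\bigl(A_x-f(k)\bigr).
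\end{align*}
The weighted projections of $x$ are the zeros of $g$.
By the definition of $\lambda_x$, we have $g\ge0$; that is, $f\le A_x$.
Since $w$ is bounded, we also have $\inf g=0$.

Any $a,b\in K$ are joined in $K$ by a geodesic of length at most $2r\le\pi$.
Applying \eqref{concave} to $x$ and to $p$, we get
\[(1-t)f(a)+tf(b)\le sf(m)\le sA_x.\]
As $2(1-s)\ge1-s^2$, it follows that
\begin{equation}\label{growth}
(1-t)g(a)+tg(b)\ge2A_x(1-s)\ge A_x\,t(1-t)\|a-b\|^2.
\end{equation}

For $t=\tfrac12$, this shows that a sequence $k_n\in K$ with $g(k_n)\to0$ is Cauchy.
Its limit $u\in K$ is a zero of $g$.
Now put $a=u$ and $b=k$ in \eqref{growth}, divide by $t$, and let $t\to0$.
We obtain $g(k)\ge A_x\|u-k\|^2$.
This is \eqref{pythagoras}, and it shows that $u$ is the only zero.
Finally, if $x\in K$, then $0\le g(x)=-\lambda_xw(x)\le0$, so $u=x$.

\medskip\noindent\emph{(b).}
Let $u=\Phi(x)$ and $v=\Phi(y)$; we may assume that $u\ne v$.
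By \eqref{pythagoras},
\begin{align*}
\|x-v\|^2&\ge A_x\|u-v\|^2+\lambda_xw(v),\\
\|y-u\|^2&\ge A_y\|u-v\|^2+\lambda_yw(u).
\end{align*}
The Cauchy--Schwarz inequality and \eqref{foot} give
\begin{align*}
\|x-v\|\cdot\|y-u\|
&\ge\sqrt{A_xA_y}\,\|u-v\|^2+\sqrt{\lambda_xw(v)\cdot\lambda_yw(u)}\\
&=\sqrt{A_xA_y}\,\|u-v\|^2+\|x-u\|\cdot\|y-v\|.
\end{align*}
Comparing this with \eqref{ptolemy}, we get
\[\|u-v\|\le\theta\,\|x-y\|,\qquad\text{where}\quad\theta=(A_xA_y)^{-1/2}\le1.\]

To pass from chords to distances, set $\delta=\min\{|x-y|,\pi\}$.
Since $|u-v|\le\pi$ and the sine is concave on $[0,\tfrac\pi2]$, we have
$\sin\tfrac{|u-v|}2\le\theta\sin\tfrac\delta2\le\sin\tfrac{\theta\delta}2$.
Hence $|u-v|\le\theta\delta\le\theta\,|x-y|$.
\end{proof}

\section{Proof of the theorem}

\begin{proof}[Proof of \ref{main}]
Recall that a $\CAT(\kappa)$ space is $\CAT(\kappa')$ for every $\kappa'\ge\kappa$ \cite[II.1.12]{BH}.

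\medskip\noindent\emph{(a).}
Since $p\in K$, Proposition~\ref{prop} applies with $r=\tfrac\pi2$, and $\Phi$ is a short retraction.

\medskip\noindent\emph{(b).}
Choose $\rho\in(0,1)$ with $\rho^2\ge\kappa$ and multiply the metric by $\rho$; this does not change Lipschitz constants of maps $\U\to K$.
Now $\U$ is $\CAT(1)$ and $K\subset\bar B(p,\rho\cdot\tfrac\pi2)$.
Proposition~\ref{prop}, applied with any $r$ such that $\rho\cdot\tfrac\pi2<r<\tfrac\pi2$, gives a short retraction~$\Phi$.

Given $x\notin K$, choose $\varepsilon\in(0,\pi)$ so that $B(x,2\varepsilon)$ does not meet $K$.
Since $w\le2$, we have $\lambda_y\ge1-\cos\varepsilon$ for all $y\in B(x,\varepsilon)$.
By \ref{prop}(b), the Lipschitz constant of $\Phi$ on $B(x,\varepsilon)$ is at most
\[\frac1{1+(1-\cos\varepsilon)\cos r}<1.\qedhere\]
\end{proof}

{\small
\begin{thebibliography}{10}

\bibitem{AKP-K}
S. Alexander, V. Kapovitch, and A. Petrunin,
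\emph{Alexandrov meets Kirszbraun},
Proceedings of the G\"okova Geometry-Topology Conference 2010; arXiv:1012.5636.

\bibitem{AKP}
S. Alexander, V. Kapovitch, and A. Petrunin,
\emph{Alexandrov geometry: foundations},
Grad. Stud. Math. 236, Amer. Math. Soc., 2024; arXiv:1903.08539.

\bibitem{BH}
M. Bridson and A. Haefliger,
\emph{Metric spaces of non-positive curvature},
Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{ET}
R. Esp\'inola Garc\'ia and D. Tingley,
\emph{Uniformly Lipschitzian mappings on $\CAT(\kappa)$ spaces via the Euclidean cone},
arXiv:2612.17037.

\bibitem{GM}
M. G\'omez and F. M\'emoli,
\emph{The four point condition: an elementary tropicalization of Ptolemy's inequality},
Amer. Math. Monthly 131 (2024).

\bibitem{Kendall}
W. S. Kendall,
\emph{Convexity and the hemisphere},
J. London Math. Soc. (2) 43 (1991), 567--576.

\bibitem{LP}
A. Lytchak and A. Petrunin,
\emph{Short retractions of $\CAT(1)$ spaces},
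Proc. Amer. Math. Soc. 149 (2021), 1247--1258; arXiv:2002.09762.

\bibitem{Schoetz}
C. Sch\"otz,
\emph{The trapezoid comparison inequality in metric spaces with curvature bounded above},
arXiv:2609.02284.

\bibitem{Sturm}
K.-T. Sturm,
\emph{Probability measures on metric spaces of nonpositive curvature},
Contemp. Math. 338 (2003), 357--390.

\bibitem{Valentine}
J. E. Valentine,
\emph{An analogue of Ptolemy's theorem in spherical geometry},
Amer. Math. Monthly 77 (1970), 47--51.

\end{thebibliography}
}

\end{document}
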